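# Fully Polynomial Approximation of Core Shapes, with Optimal Dependence on the Accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

The Tucker packing problem asks for the core shape that retains the most squared higher-order singular value mass within a parameter budget. Ghadiri, Fahrbach, Fu, and Mirrokni (2023) gave an approximation scheme with running time $m^{O(1/\varepsilon)}$, where $m$ is the sum of the dimensions, and asked whether a fully polynomial scheme (FPTAS) exists. We give one with running time $O(\varepsilon^{-1}m^2\log^3m)$. It also has relative error $\varepsilon$ for the discarded mass. We prove that the exponent of $1/\varepsilon$ is optimal under the randomized Strong Exponential Time Hypothesis (SETH), and we obtain the same optimal dependence for every tree tensor network. A second scheme runs in time nearly linear in $m$. Finally, if trailing zeros are omitted from the input, no FPTAS exists unless P = NP, but a scheme with running time $2^{O(1/\sqrt\varepsilon)}$ times a polynomial does.

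## 1. Introduction

A Tucker decomposition compresses a tensor of shape $I_1\times\dots\times I_N$ into a core of shape $R_1\times\dots\times R_N$ and $N$ factor matrices. Its memory footprint is $\prod_nR_n+\sum_nI_nR_n$, so a user with limited memory has to decide how to distribute rank among the modes.

Ghadiri et al. [11] showed that a good shape can be found from the singular values of the unfoldings alone, by solving the *Tucker packing problem*. Their main theorem is a polynomial-time approximation scheme (PTAS) with running time $m^{O(1/\varepsilon)}$, where $m=\sum_n I_n$. It relies on two-dimensional knapsack, which has no FPTAS unless P = NP, and they left the existence of an FPTAS open. We study the quantitative form of their question:

> *How must the time needed to find a near-optimal core shape grow with the accuracy?*

### 1.1 Our contributions and techniques

1. **An FPTAS.** We approximate Tucker packing in time $O(\varepsilon^{-1}m^2\log^3m)$ (Theorem 4.4). When the core is small, we keep only a short lower envelope of partial solutions. When it is large, the factor matrices serve only to break ties. The result removes the additive term from the reconstruction guarantee of [11]. A second algorithm runs in time $m\,(\varepsilon^{-1}\log m)^{O(1)}$ (Theorem 4.6).

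2. **A matching lower bound.** Under randomized SETH, no scheme runs in time $\varepsilon^{-(1-\gamma)}$ times a polynomial in the input length, for any $\gamma>0$ (Theorem 3.2). The reduction stores a satisfiability instance in the logarithms of random integers. A Vinogradov-type bound on zeta sums shows that it wastes almost no precision.

3. **All trees.** For tree tensor networks, the algorithm of [11] is exponential in the number of nodes. We give an FPTAS for every tree, again linear in $1/\varepsilon$ (Theorem 5.1).

4. **The role of the encoding.** The PTAS of [11] is polynomial when all sequences are written out. Their NP-hardness reduction is polynomial when trailing zeros are omitted. The open question has opposite answers in these two encodings. In the second there is no FPTAS unless P = NP (Theorem 3.3), and we give a scheme with running time $2^{O(1/\sqrt\varepsilon)}$ times a polynomial for every tree (Theorem 5.2).

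We do not know whether one algorithm can run in time $\widetilde O(m/\varepsilon)$. We also leave unchanged the factor $N$ between the singular value surrogate and the true error.

### 1.2 Related works

**Core shape constraints.** The closest work is [11], from which we take the problem, the surrogate loss, and the idea of creating slack by lowering a large rank. Hashemizadeh et al. [12] choose ranks greedily. Fahrbach and Ghadiri [7] showed that the factor $N$ is tight for the higher-order SVD (HOSVD) at a prescribed shape. We know of no earlier improvement on the PTAS.

**Knapsack problems.** Rounding profits and running a dynamic program is classical [13, 15]. Merging geometrically rounded tables along a binary tree is also standard (see, e.g., [4]). Pferschy, Schauer, and Thielen [17] give an FPTAS for a knapsack problem with a product in the objective. Here the product is in the constraint, which must hold exactly.

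**Fine-grained hardness.** Abboud et al. [1] proved that Subset Sum with target $T$ needs time $T^{1-o(1)}$ under SETH, and Mucha et al. [16] noted the consequence for approximating it. We adapt the encoding of [1], which uses Behrend's construction [2]. Their bound does not transfer directly to products, since Subset Product can be solved in expected time $\widetilde O(n+T^{o(1)})$ [6].

## 2. Preliminaries

**Notation.** A *shape* is a vector $\mathbf r=(R_1,\dots,R_N)\in[I_1]\times\dots\times[I_N]$, and $\mathbf 1$ is the all-ones shape. A *partial shape* assigns ranks to some of the modes. Its *pair* is
$$(P,F)=\Big(\prod R_n,\ \sum I_nR_n\Big),$$
taken over those modes. Always $F\le m^2$. The *size* of a shape is $P+F$. We assume $m\ge2$ and $0<\varepsilon\le1$.

**Model.** Upper bounds count arithmetic operations and comparisons. All numbers have bit length polynomial in the input length and $\log(1/\varepsilon)$, so the bit complexity is larger only by such a polynomial factor. Partial shapes are stored with back pointers. Lower bounds refer to bit complexity.

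**Tucker decomposition.** Let $L(\mathcal X,\mathbf r)$ be the least squared Frobenius error of a Tucker decomposition of $\mathcal X$ with core shape $\mathbf r$. Let $\sigma_i^{(n)}$ be the singular values of the mode-$n$ unfolding. The HOSVD bound ([5]; see [11, Section 3]) states that
$$L(\mathcal X,\mathbf r)\le\sum_n\sum_{i>R_n}\big(\sigma_i^{(n)}\big)^2\le N\cdot L(\mathcal X,\mathbf r).\tag{1}$$
The error of the truncated HOSVD is at most the middle quantity.

## 3. Tucker packing and its hardness

### 3.1 Tucker packing problem

**Definition 3.1** ([11]). The input consists of non-increasing sequences $\mathbf a^{(n)}\in\mathbb Q_{\ge0}^{I_n}$ for $n\in[N]$ and an integer budget $c\ge1+m$. A shape is *feasible* if its size is at most $c$. The goal is a feasible shape maximizing
$$f(\mathbf r)=\sum_np_n(R_n),\qquad\text{where } p_n(R)=\sum_{i\le R}a_i^{(n)}.$$

Put $\ell_n(R)=p_n(I_n)-p_n(R)$ and define the *loss* $\ell(\mathbf r)=\sum_n\ell_n(R_n)$. When $a_i^{(n)}=(\sigma_i^{(n)})^2$, the loss is the middle quantity in (1). Since $f+\ell$ is constant, one feasible shape $\mathbf r^*$ optimizes both. We write
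$$f^*=f(\mathbf r^*),\qquad \ell^*=\ell(\mathbf r^*),\qquad \mu=\min(f^*,\ell^*).$$

By default, all $m$ entries are listed. In the *compact encoding*, only an initial segment of each sequence is listed, the remaining entries are zero, and the $I_n$ are written in binary.

### 3.2 Lower bounds

Randomized SETH asserts that for every $\gamma>0$ there is a $k$ such that $k$-SAT on $w$ variables has no bounded-error algorithm with running time $O(2^{(1-\gamma)w})$.

**Theorem 3.2.** *Tucker packing is NP-hard with all entries listed. Under randomized SETH, for every $\gamma\in(0,1)$, no bounded-error algorithm finds a $(1-\varepsilon)$-approximation in time $\varepsilon^{-(1-\gamma)}$ times a polynomial in the input length.*

**Theorem 3.3.** *In the compact encoding, Tucker packing has no FPTAS unless P = NP.*

Both theorems concern arbitrary sequences, as in Definition 3.1. We prove them in Appendix A.

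## 4. Algorithm

### 4.1 Warm-up: rounding to integer scores

The next two lemmas use no property of the constraint except that it is easy to test and is preserved when ranks are lowered.

**Lemma 4.1.** *In time $O(m^2)$ we can find either an optimal shape or a number $V>0$ with $V\le\mu\le NV$.*

*Proof.* Let $V_1$ be the largest $p_n(R)$ such that the shape with rank $R$ in mode $n$ and rank 1 elsewhere is feasible. Every term of $f^*$ is at most $V_1$, so $V_1\le f^*\le NV_1$.

Let $V_2$ be the minimum of $\max_n\ell_n(R_n)$ over feasible shapes. Then $V_2\le\ell^*\le NV_2$. To compute $V_2$, try each of the $m$ values $\ell_n(R)$ as a threshold, and test the smallest shape that meets it.

If $V_1=0$, every feasible shape is optimal. If $V_2=0$, the shape just found is optimal. Otherwise take $V=\min(V_1,V_2)$. ∎

For $\Delta>0$, define
$$h_n(R)=\left\lfloor\frac{p_n(R)-p_n(1)}{\Delta}\right\rfloor,\qquad h(\mathbf r)=\sum_nh_n(R_n).$$
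There is no rounding error at rank 1. Thus, if $\mathbf r$ has at most $K$ ranks above 1, then
$$f(\mathbf r)-K\Delta\le f(\mathbf 1)+\Delta h(\mathbf r)\le f(\mathbf r).\tag{2}$$
The right inequality holds for every shape.

We use two *score systems*: $q_n=h_n$ for all $n$, or $q_n=h_n-h_n(I_n)$ for all $n$. The score $q$ of a partial shape is the sum of its $q_n(R_n)$. Within either system all scores have the same sign, so restricting a shape cannot increase $|q|$.

**Lemma 4.2.** *Suppose that $U\le\mu<2U$ and that $\mathbf r^*$ has at most $K$ ranks above 1. Set $\Delta=\varepsilon U/K$ and $G=\lceil3K/\varepsilon\rceil$. In one of the two systems, $|q(\mathbf r^*)|\le G$. In either system, $q(\mathbf r)\ge q(\mathbf r^*)$ implies $f(\mathbf r)\ge f^*-\varepsilon\mu$.*

*Proof.* If $\mu=f^*$, then $h(\mathbf r^*)\le2U/\Delta\le G$. Suppose that $\mu=\ell^*$. We have $h_n(I_n)-h_n(R)\le\ell_n(R)/\Delta+1$, and the final $1$ can be dropped when $R=1$. Hence the second system has $|q(\mathbf r^*)|\le2U/\Delta+K\le G$. The last claim follows from (2), because $K\Delta\le\varepsilon\mu$. ∎

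These lemmas already give an FPTAS: for each prefix of the modes, each score, and each $F\le m^2$, store the least product $P$. The obstruction for two-dimensional knapsack does not apply, because one of the two costs is polynomially bounded. We now obtain a faster algorithm.

### 4.2 FPTAS for the Tucker packing problem

Once the other ranks are fixed, a partial shape with pair $(P,F)$ contributes $MP+F$ to the size, where $M$ is the product of the other ranks. Call a subset of a set of pairs *representative* if it attains the minimum of $MP+F$ for every integer $M\ge1$.

**Lemma 4.3.** *Given $z$ integer pairs whose values $F$ lie in an interval of length $W$, we can find a representative subset of at most $1+\sqrt{2W}$ pairs in time $O(z\log z)$.*

*Proof.* For each integer $M\ge1$, select the minimizer with the smallest $P$. The selected pairs can be read from the lower envelope of the lines $M\mapsto MP+F$.

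List them as $(P_j,F_j)$ with $P_1>\dots>P_k$, and let pair $j$ be selected at $M_j$. Then $M_1<\dots<M_k$, so $M_j\ge j$. Pair $j+1$ is strictly worse at $M_j$, which gives
$$F_{j+1}-F_j>M_j(P_j-P_{j+1})\ge j.$$
Summing over $j$ yields $W\ge k(k-1)/2$. ∎

**Algorithm description.** Both procedures below take a score system and a bound $G$. They discard partial shapes with $|q|>G$.

`SmallCore` processes the modes in order, starting from the empty shape. At mode $n$, it extends each stored prefix by each $R\in[I_n]$, groups the results by score, and keeps a representative subset of each group. It returns the feasible stored shape of highest score, if there is one.

`LargeCore` builds two tables, for $1\le n<N$ and $|g|\le G$:

- $\mathrm{Pre}_n[g]$ is a partial shape on modes $1,\dots,n$ whose pair is lexicographically least among those with score in $[g,G]$.
- $\mathrm{Suf}_n[g]$ is defined in the same way on modes $n+1,\dots,N$.

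It then sets $g=-G$ and scans all $(n,g_1)$ with $|g_1|\le G$. For each one, while the concatenation of $\mathrm{Pre}_n[g_1]$ and $\mathrm{Suf}_n[\max(g-g_1,-G)]$ exists and is feasible, it records that shape and increments $g$. It returns the last shape recorded, if any.

> **Algorithm 1** `PackingFPTAS`
>
> 1. Apply Lemma 4.1, and stop if it finds an optimal shape.
> 2. For $U=V,2V,\dots,2^{\lfloor\log_2N\rfloor}V$ and for both score systems, with $\Delta$ and $G$ as in Lemma 4.2:
>    - run `SmallCore` with $K=\lceil5\log_2m\rceil$;
>    - run `LargeCore` with $K=N$.
> 3. Return the shape with the largest $f$ among those found.

**Theorem 4.4.** *Algorithm 1 runs in time $O(\varepsilon^{-1}m^2\log^3m)$ and returns a feasible shape $\mathbf r$ with*
$$f(\mathbf r)\ge(1-\varepsilon)f^*\qquad\text{and}\qquad\ell(\mathbf r)\le(1+\varepsilon)\ell^*.$$

*Proof.* Some guess satisfies $U\le\mu<2U$. By Lemma 4.2, it suffices to show that a procedure with a valid $K$ finds a feasible shape of score at least $q(\mathbf r^*)$ whenever $|q(\mathbf r^*)|\le G$. Let $P^*=\prod_nR_n^*$.

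*Small core: $P^*\le m^5$.* At most $5\log_2m$ ranks of $\mathbf r^*$ exceed 1, so the $K$ used by `SmallCore` is valid. We claim that after step $n$, some feasible shape of score $q(\mathbf r^*)$ has its first $n$ coordinates stored. This holds for $n=0$.

Given such a shape for $n-1$, its first $n$ coordinates form a candidate at step $n$. Let $M$ be the product of its remaining ranks. Replace that prefix by a stored one with the same score and no larger $MP+F$. The score is unchanged and the size does not increase, which proves the claim.

*Large core: $P^*>m^5$.* Split $\mathbf r^*$ at the first $n$ for which the prefix product $P_1$ exceeds $m^2$. Then $P_1\le m^3$, so the suffix product $P_2$ also exceeds $m^2$. Let $g_1$ be the score of the prefix.

For any $g\le q(\mathbf r^*)$, the entries $\mathrm{Pre}_n[g_1]$ and $\mathrm{Suf}_n[\max(g-g_1,-G)]$ exist. Their pairs are lexicographically no larger than those of the two parts of $\mathbf r^*$. There are two cases.

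- If both products are unchanged, neither factor cost has increased.
- Otherwise the core shrinks by at least $\min(P_1,P_2)>m^2$, which exceeds the entire factor cost of any shape.

In both cases the concatenation is feasible. The scan therefore leaves $(n,g_1)$ with $g>q(\mathbf r^*)$. Each recorded shape has score at least the value of $g$ at the time of recording, so the last one has score at least $q(\mathbf r^*)$.

*Running time.* By Lemma 4.3, each group in `SmallCore` keeps $O(m)$ pairs. One run takes time $O(Gm^2\log m)$, with $G=O(\varepsilon^{-1}\log m)$.

For `LargeCore`, the update $(P,F)\mapsto(PR,F+I_nR)$ preserves lexicographic order. We can thus compute the least pair for each exact score in total time $O(mG)$, and then take running minima. The scan makes $O(NG)$ tests, since $g$ is incremented $O(G)$ times in total. Here $G=O(N/\varepsilon)$.

There are $O(\log m)$ runs of each procedure, which gives the stated bound. ∎

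**Corollary 4.5.** *On input $a_i^{(n)}=(\sigma_i^{(n)})^2$, Algorithm 1 returns a feasible shape $\mathbf r$ such that, for every feasible $\mathbf r'$,*
$$L(\mathcal X,\mathbf r)\le(1+\varepsilon)N\cdot L(\mathcal X,\mathbf r').$$

*Proof.* By (1), $L(\mathcal X,\mathbf r)\le\ell(\mathbf r)\le(1+\varepsilon)\ell(\mathbf r')\le(1+\varepsilon)N\cdot L(\mathcal X,\mathbf r')$. ∎

The corresponding bound in [11] has an additive term $\varepsilon\|\mathcal X\|_{\mathrm F}^2$, which dominates when the tensor compresses well.

### 4.3 Near-linear time in the input length

**Theorem 4.6.** *A feasible shape with $f(\mathbf r)\ge(1-\varepsilon)f^*$ can be found in time $m\,(\varepsilon^{-1}\log m)^{O(1)}$.*

The *excess* of a partial shape is $\sum(R_n-1)$. If $\mathbf r^*$ has small excess, its factor cost lies in a short interval and Lemma 4.3 is very effective. If it has large excess, we can create enough slack to round the product. The proof is in Appendix B.

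## 5. Tree tensor network decompositions

Fix a rooted tree whose leaves are the modes, and let $\nu$ be the number of non-root nodes. For a non-root node $v$, let $I_v$ be the product of the dimensions of the leaves below it. The node has a non-increasing nonnegative sequence of length $I_v$ and receives a rank $R_v\in[I_v]$. The root has rank 1.

The tensor at a leaf has size $I_vR_v$. The tensor at an internal node has size $R_v\prod_uR_u$, where $u$ ranges over its children. The *tree tensor network packing problem* [11] is to maximize $f=\sum_vp_v(R_v)$ subject to total size at most $c$. We assume that $\mathbf 1$ is feasible, put $m=\sum_vI_v$, and define $\ell$ as before. Lemmas 4.1 and 4.2 hold with $\nu$ in place of $N$.

**Theorem 5.1.** *For every tree, a feasible shape with $f(\mathbf r)\ge(1-\varepsilon)f^*$ and $\ell(\mathbf r)\le(1+\varepsilon)\ell^*$ can be found in time $O(\varepsilon^{-1}\nu m^3\log^2m)$.*

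*Proof.* Try all guesses $U$ and both score systems, with $K=\nu$. Process the non-root nodes in depth-first postorder. Call a processed node *open* if its parent is unprocessed and is not the root.

At any time, the open nodes lie below a single child $v_0$ of the root, and their leaf sets are disjoint. There are therefore at most $I_{v_0}\le m$ ways to assign ranks to them.

Associate with a partial shape the pair $(P,F)$, where $P$ is the product of the ranks of the processed children of the root and $F$ is the total size of the tensors at processed nodes. The tensor at $v$ has size at most $I_v^2$, so $F\le m^2$. Group partial shapes by their score and their open ranks, and keep a representative subset of each group. When we process $v$, all its children are open, so we can update the pair for each choice of $R_v$.

Fix the open ranks and a completion. The total size is then $MP+F$ plus a constant, for an integer $M\ge1$. The exchange argument for `SmallCore` applies and yields a feasible shape of score $q(\mathbf r^*)$ whenever $|q(\mathbf r^*)|\le G$. Lemma 4.2 gives the guarantee.

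Node $v$ generates $O(I_vm^2G)$ candidates, so one run takes time $O(Gm^3\log m)$. We have $G=O(\nu/\varepsilon)$, and there are $O(\log m)$ runs. ∎

Tucker packing is the case of depth one, so the dependence on $\varepsilon$ is optimal by Theorem 3.2. Inequality (1) holds for trees with $\nu$ in place of $N$ (see [11, Section 5]), and hence so does Corollary 4.5.

For deep trees, the numbers $I_v$ can be exponentially large, which makes the compact encoding natural.

**Theorem 5.2.** *In the compact encoding, a $(1-\varepsilon)$-approximation can be found for every tree in time $2^{O(1/\sqrt\varepsilon)}$ times a polynomial in the input length. If the number of children per node is bounded by a constant, both guarantees of Theorem 5.1 can be achieved in fully polynomial time.*

The second case includes tensor trains and hierarchical Tucker decompositions. By Theorem 3.3, it cannot be extended to all trees unless P = NP. The proof is in Appendix C.

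## Appendix A. Missing analysis from Section 3

### A.1 From subset products to shapes

A *gap product instance* consists of integers $s_1,\dots,s_N\in[2,S]$, an integer $C$, and a rational $\delta$, with
$$0<\delta\le\frac1{2S^2},\qquad C\ge\frac{100NS^2}{\delta^2}.\tag{3}$$
In a YES instance, some subfamily has product $C$. In a NO instance, every subfamily product $P$ satisfies $|\ln(P/C)|\ge\delta$.

For ranks $R_n\in[s_n]$, define
$$x_n=\frac{R_n-1}{s_n-1},\qquad y=\ln\frac{\prod_nR_n}{C},\qquad\Phi=\sum_n(\ln R_n-x_n\ln s_n).$$
Then
$$\sum_nx_n\ln s_n=\ln C+y-\Phi.\tag{4}$$

As a function of $R_n$, the $n$-th term of $\Phi$ vanishes at $1$ and $s_n$ and has second derivative at most $-1/S^2$. It is therefore at least $(R_n-1)(s_n-R_n)/(2S^2)$. Consequently, in a NO instance every shape satisfies one of the following:

- **(a)** $\Phi\ge1/(2S^2)\ge\delta$;
- **(b)** every $x_n\in\{0,1\}$, $\Phi=0$, and $|y|\ge\delta$.

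In a YES instance, some shape has every $x_n\in\{0,1\}$ and $y=\Phi=0$.

**Lemma A.1.** *A gap product instance can be decided from a $(1-\varepsilon)$-approximation to a Tucker packing instance with $m\le NS$ and $\varepsilon=\delta/(8NS)$. The reduction takes time polynomial in $N$, $S$, and $\log C$.*

*Proof.* Choose rationals $\alpha_n$ with $|\alpha_n-\ln s_n|\le\delta/(8N)$. Let $I_n=s_n$, let every entry of $\mathbf a^{(n)}$ equal $\alpha_n/(s_n-1)$, and set $c=C+NS^2$. By (4), $f(\mathbf r)-f(\mathbf 1)$ is within $\delta/8$ of $\ln C+y-\Phi$.

In a YES instance, the shape with $y=\Phi=0$ is feasible, so $f^*-f(\mathbf 1)\ge\ln C-\delta/8$.

In a NO instance, feasibility gives $y\le NS^2/C\le\delta/8$. Both (a) and (b) then imply $y-\Phi\le-7\delta/8$. Hence $f^*-f(\mathbf 1)\le\ln C-3\delta/4$.

Finally, $f^*\le2\sum_n\alpha_n\le2NS$, so the approximation loses at most $\delta/4$. This separates the two cases. ∎

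**Lemma A.2.** *Gap product is NP-hard with $S$ and $\log C$ polynomially bounded. This holds even when we are given an integer $K$ such that $\ln C\le K\ln S$ and every subfamily with product $C$ has $K$ members.*

*Proof.* We pad the standard reduction from Exact Cover by 3-Sets to Subset Product [9]. Given $N_0\ge1$ triples in $[3k]$, let $\pi_1<\dots<\pi_{3k}$ be the first $3k$ odd primes. Represent each triple by the product of its three primes. Put $S=\pi_{3k}^3$, $Z=S^{N_0}$, and $\delta=1/(2Z^2)$. Add $b$ copies of the number 2 and set $C=2^b\prod_j\pi_j$. A polynomially large $b$ ensures (3).

A subfamily has product $C$ exactly when it consists of an exact cover and all $b$ copies of 2. So we can take $K=k+b$. For any other subfamily, $P/C$ is a ratio of distinct positive integers with numerator at most $Z$. Thus $|\ln(P/C)|\ge\ln(1+1/Z)\ge\delta$. ∎

Lemmas A.1 and A.2 prove the NP-hardness in Theorem 3.2.

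### A.2 Proof of Theorem 3.3

Take an instance from Lemma A.2. Let $\mathbf a^{(n)}$ consist of $s_n$ entries equal to $1/(s_n-1)$, followed by zeros. Choose integers $I_n$ and $c$ with
$$\big|I_n(s_n-1)-C(S-\ln s_n)\big|\le S,$$
$$NS\le c-\sum_nI_n-C(1-\ln C+SK)\le NS+2.$$
By (3), $I_n\ge s_n$. Since $\ln C\le SK$, we also have $c\ge1+\sum_nI_n$. The compact encoding of this instance is computable in polynomial time.

Ranks above $s_n$ can be lowered without loss, so assume $R_n\le s_n$. With $X=\sum_nx_n$, we have $f(\mathbf r)=f(\mathbf 1)+X$. The size of $\mathbf r$ is
$$Ce^y+\sum_nI_n+\sum_nI_n(s_n-1)x_n.$$
Substituting (4) gives
$$\operatorname{size}(\mathbf r)-c=C\big[(e^y-1-y)+\Phi+S(X-K)\big]-\zeta,\qquad0\le\zeta\le2NS+2.\tag{5}$$

In a YES instance, some shape has $y=\Phi=0$ and $X=K$. It is feasible by (5).

In a NO instance, feasibility forces the bracket in (5) to be at most $4NS/C\le\delta^2/25$.

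- In case (a), since $e^y-1-y\ge0$, this gives $X\le K-1/(4S^3)$.
- In case (b), $e^y-1-y\ge\delta^2/4$, so $X<K$. As $X$ is an integer, $X\le K-1$.

Since $f^*\le2N$, a $(1-\varepsilon)$-approximation with $\varepsilon=1/(16NS^3)$ decides the instance. Here $1/\varepsilon$ is polynomially bounded, so an FPTAS would imply P = NP. ∎

### A.3 The SETH lower bound

We first encode a formula as a vector equation, following the approach of [1].

**Lemma A.3.** *Fix $k$, $B$, and $\eta>0$. There is a constant $D$ with the following property. Given a $k$-CNF on $w$ variables, each occurring in at most $B$ clauses, we can construct in polynomial time $O(w)$ nonzero vectors and a target $\tau$, all in $\{0,\dots,D\}^d$, such that for large $w$:*

1. *the formula is satisfiable if and only if some subfamily sums to $\tau$;*
2. *each vector of the family has $O(1)$ nonzero entries, and $\tau$ has $\Omega(w)$;*
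3. *$d=\Theta(w)$ and $(10D)^d\le2^{(1+\eta)w}$.*

*Proof.* Let $\rho$ and $\beta$ be integer constants with $2^\beta\ge\rho$. Split the variables into $J=\lceil w/(\rho\beta)\rceil$ blocks of $\rho\beta$ variables, padding if needed. View an assignment to a block as a vector $\alpha\in\{0,\dots,2^\beta-1\}^\rho$. Let $\psi(\alpha)$ be $\alpha$ followed by the three base-$2^\beta$ digits of $\|\alpha\|_2^2$.

Split the clauses into at most $J$ groups of at most $\Lambda=\rho\beta B$ clauses. Block $j$ is touched by some number $\lambda_j\le\Lambda$ of groups. Create one counter coordinate for each block and each group, and $\rho+3$ further coordinates for each block. Thus $J\le d\le(\rho+5)J$. There are two kinds of vectors.

- For each group, take each assignment to the blocks it touches that satisfies all its clauses. The vector has 1 in the group's counter. In the coordinates of each touched block, it has $\psi$ of that block's assignment.
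- For each block $j$ and each $\alpha$, the vector has 1 in the block's counter and $\lambda_j(2^\beta\mathbf 1-\psi(\alpha))$ in the block's coordinates.

The target has 1 in every counter and $\lambda_j2^\beta$ in the coordinates of block $j$. Set $D=\Lambda2^\beta$. Property 2 is immediate.

A satisfying assignment gives a subfamily summing to $\tau$. Conversely, such a subfamily contains exactly one vector for each block and each group. Suppose it chooses $\alpha$ for block $j$, and the groups touching $j$ choose $\alpha_1,\dots,\alpha_{\lambda_j}$. Then
$$\sum_i\alpha_i=\lambda_j\alpha,\qquad\sum_i\|\alpha_i\|_2^2=\lambda_j\|\alpha\|_2^2.$$
Hence $\sum_i\|\alpha_i-\alpha\|_2^2=0$. All choices agree, so they satisfy the formula.

Finally,
$$d\log_2(10D)\le\Big(1+\frac5\rho\Big)\Big(1+\frac{\log_2(10\rho\beta B)}\beta\Big)(w+\rho\beta).$$
Choosing first $\rho$ and then $\beta$ large gives property 3. ∎

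Next we map vectors to products. We need the logarithms of small integers to be almost as well separated as random real numbers. We use three published estimates.

- **Kusmin–Landau** [10, Theorem 2.1]. If $\varphi'$ is monotone on an interval and stays at distance at least $\lambda>0$ from the integers, then the sum of $e^{2\pi i\varphi(x)}$ over the integers $x$ of that interval is $O(1/\lambda)$.
- **Ford** [8, Theorem 2]. For an integer $Q\ge2$, a real $\theta\ge Q$, and $\lambda=\log\theta/\log Q$,
$$\Big|\sum_{Q<x\le2Q}(x+1)^{-i\theta}\Big|\le9.463\,Q^{1-1/(133.66\lambda^2)}.$$
- **Esseen's inequality** (see [18, Chapter 7]). For a real random variable $\xi$ and $\delta>0$,
$$\Pr[|\xi|\le\delta]=O\Big(\delta\int_{-1/\delta}^{1/\delta}|\mathbb Ee^{i\theta\xi}|\,d\theta\Big).$$

**Lemma A.4.** *Fix $D\ge1$ and let $\tau\in\{0,\dots,D\}^d$. Put $Q=2^{\lceil d^{3/4}\rceil}$ and $\delta=(10D)^{-d}$. Draw $z_1,\dots,z_d$ independently and uniformly from $\{Q+2,\dots,2Q+1\}$. With probability $1-o(1)$ as $d\to\infty$, every $v\in\mathbb Z_{\ge0}^d$ other than $\tau$ satisfies*
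$$\Big|\sum_j(v_j-\tau_j)\ln z_j\Big|\ge\delta.$$

*Proof.* Let $\chi(\theta)=\mathbb E\,z_1^{i\theta}$. For large $d$, we claim that
$$|\chi(\theta)|\le d^{-3}\qquad\text{whenever }d^4\le|\theta|\le2Dd/\delta.\tag{6}$$
If $|\theta|\le Q$, apply Kusmin–Landau to $\varphi(x)=|\theta|\ln x/(2\pi)$. Its derivative lies between $\Omega(|\theta|/Q)$ and $1/(2\pi)$, so $|\chi(\theta)|=O(1/|\theta|)$. If $|\theta|>Q$, apply Ford's bound with $\lambda=O(d^{1/4})$, which gives $|\chi(\theta)|\le2^{-\Omega(d^{1/4})}$. This proves (6).

Write $\xi_v=\sum_j(v_j-\tau_j)\ln z_j$. If $\|v\|_1>2Dd$, then
$$\xi_v\ge(2Dd+1)\ln Q-Dd\ln(2Q+1)\ge\ln Q>\delta.$$
The number of remaining vectors is $\binom{2Dd+d}{d}\le(9D)^d$. For each of them, every entry of $v-\tau$ has absolute value at most $2Dd$.

Suppose that $v-\tau$ has $s\ge1$ nonzero entries. By independence and (6), we have $|\mathbb Ee^{i\theta\xi_v}|\le d^{-3s}$ for $d^4\le|\theta|\le1/\delta$. Esseen's inequality gives
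$$\Pr[|\xi_v|\le\delta]=O(\delta d^4+d^{-3s}).$$
At most $(4Dd^2)^s$ of the remaining vectors differ from $\tau$ in exactly $s$ entries. By a union bound, the failure probability is
$$O\Big(d^4(9/10)^d+\sum_{s\ge1}(4D/d)^s\Big)=o(1).\qquad∎$$

*Proof of Theorem 3.2.* It remains to prove the SETH bound. Suppose the stated algorithm exists. Fix any $k$ and put $\eta=\gamma/4$.

By the sparsification lemma [14, 3], a $k$-CNF on $w$ variables can be written, in time $2^{\eta w}\operatorname{poly}(w)$, as a disjunction of at most $2^{\eta w}$ $k$-CNFs on the same variables. In each of these, every variable occurs at most $B=B(k,\eta)$ times.

Apply Lemma A.3 to each such formula, and draw the $z_j$ as in Lemma A.4. Replace each vector $v$ by the integer $\prod_jz_j^{v_j}\ge2$, and put $C=\prod_jz_j^{\tau_j}$. The parameters are
$$N=O(w),\qquad S=2^{O(w^{3/4})},\qquad C=2^{\Theta(w^{7/4})},\qquad2^{\Omega(w)}\le1/\delta\le2^{(1+\eta)w}.$$
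So (3) holds for large $w$. A satisfiable formula gives a YES instance. An unsatisfiable one gives a NO instance with probability $1-o(1)$.

Lemma A.1 now produces a packing instance of length $2^{o(w)}$ with $1/\varepsilon\le2^{(1+\eta)w+o(w)}$. Repeat the procedure $O(w)$ times per formula and take the majority. The total time is at most
$$2^{\eta w+(1-\gamma)(1+\eta)w+o(w)}=O\big(2^{(1-\gamma/2)w}\big).$$
The exponent does not depend on $k$, contradicting randomized SETH. ∎

## Appendix B. Missing analysis from Section 4

*Proof of Theorem 4.6.* Put $t=\lceil3/\varepsilon\rceil$ and $\kappa=1/(2t^2\log_2m)$. Compute $V_1$ from Lemma 4.1, which takes time $O(m)$. We may assume $V_1>0$. Delete all ranks with $p_n(R)>V_1$, since no feasible shape uses them. Define $h$ with $\Delta=V_1/(tN)$. Then $h\le tN^2$ for every partial shape, and the error in (2) is at most $f^*/t$.

**Creating slack.** Suppose that $\mathbf r^*$ has excess greater than $t^2$. We claim that some $\mathbf r'\le\mathbf r^*$, with product $P'$, satisfies
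$$f(\mathbf r')\ge(1-1/t)f^*,\qquad\log_2P'\le(1-\kappa)\log_2P^*.\tag{7}$$
Let $K$ be the number of ranks of $\mathbf r^*$ above 1, so that $\log_2P^*\le K\log_2m$.

- If $K\ge t$, reset to 1 the $\lfloor K/t\rfloor$ of these ranks with the smallest $p_n(R_n^*)$. This loses at most $f^*/t$. It lowers $\log_2P$ by at least $K/(2t)\ge\kappa\log_2P^*$.
- If $K<t$, some rank $R$ exceeds $t$. Lower it by $\lfloor R/t\rfloor$. Since the sequence is non-increasing, this loses at most $f^*/t$. It lowers $\log_2P$ by at least $1/(2t)\ge\kappa\log_2P^*$.

**Algorithm.** Arrange the modes as the leaves of a balanced binary tree with $H=\lceil\log_2N\rceil+1$ levels, and put $\eta=\kappa/H$. The values of $h$ and $\log_2P$ lie in $\{0\}\cup[1,tm^2]$. Sort them into $(t\log m)^{O(1)}$ buckets, with zero in its own bucket, so that values in one bucket agree within a factor $1+\eta$. Evaluating logarithms to relative accuracy $O(\eta)$ suffices for this.

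Work from the leaves up. The candidates at a leaf are its ranks. The candidates at an internal node are all combinations of the partial shapes stored at its two children. We make two runs.

- Run A discards candidates with excess above $t^2$. It groups the others by their excess and their bucket of $h$, and keeps a representative subset of each group.
- Run B groups candidates by their buckets of $h$ and $\log_2P$, and keeps one with least $F$ from each group.

Return the best feasible shape stored at the root in either run.

**Correctness.** If $\mathbf r^*$ has excess at most $t^2$, set $\mathbf r'=\mathbf r^*$ and consider run A. Otherwise take $\mathbf r'$ from (7) and consider run B.

Starting from $\mathbf r'$, move up the tree. At each node, replace the restriction of the current shape by a stored member of its group. Nodes on one level have disjoint sets of modes, so the final shape $\mathbf r$ satisfies
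$$h(\mathbf r)\ge(1+\eta)^{-H}h(\mathbf r')\ge e^{-\kappa}h(\mathbf r').$$

In run A, each replacement preserves the excess and can be chosen not to increase the size. In run B, $F$ never increases, and the final product satisfies $\log_2P\le e^\kappa(1-\kappa)\log_2P^*\le\log_2P^*$. So $\mathbf r$ is feasible in both cases. By (2) and (7),
$$f(\mathbf r)\ge e^{-\kappa}\big(f(\mathbf r')-f^*/t\big)\ge(1-3/t)f^*\ge(1-\varepsilon)f^*.$$

**Running time.** Let $m_Y$ be the sum of the dimensions below a node $Y$. In run A, the values $F$ at $Y$ lie in $[m_Y,(1+t^2)m_Y]$. By Lemma 4.3, either run stores at most $\sqrt{m_Y}\,(t\log m)^{O(1)}$ partial shapes at $Y$. Combining two children thus takes time $m_Y(t\log m)^{O(1)}$, and the same bound holds at a leaf. The values $m_Y$ sum to at most $m$ on each level. ∎

## Appendix C. Tree tensor networks

*Proof of Theorem 5.2.* Here let $m$ be the total number of listed entries, with at least one per sequence. We may restrict each rank to the listed segment, so all ranks are at most $m$. Put $t=\lceil2/\varepsilon\rceil$. As in Appendix B, assume $V_1>0$, delete ranks with $p_v(R)>V_1$, and use the scores $h$ with $\Delta=V_1/(t\nu)$. All scores are at most $t\nu^2$.

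**Signatures.** Choose integers $\lambda(R)$ within 1 of $2m\nu\ln R$. An assignment of ranks to some children of a node has a two-part *signature*:

1. the multiset of its ranks above 1 if its excess is at most $t$, and a special symbol otherwise;
2. the sum of the values $\lambda(R_u)$.

The first part takes $2^{O(\sqrt t)}$ values, by the standard bound on the number of integer partitions. The second takes polynomially many. Both can be updated one child at a time. Assignments with equal signatures have products within a factor $e^{1/m}$ of each other. If their excess is at most $t$, the products are equal.

**Algorithm.** For each node $v$, rank $R$, and score $g$, we store at most one assignment $Z_v[R,g]$ to the subtree of $v$. At a leaf this is immediate.

At an internal node, add the children one at a time, using their tables. For each signature and score, keep the assignment with the least total size $F$ of the child subtrees. Then let $Z_v[R,g]$ minimize $RP+F$ among the kept assignments that give total score $g$, where $P$ is the product of the children's ranks. The root has rank 1 and contributes no score. Return the feasible root entry of highest score. The running time is $2^{O(\sqrt t)}$ times a polynomial.

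**Correctness.** Call a node *wide* if the ranks of its children in $\mathbf r^*$ have excess greater than $t$. At each wide node, take the child $u$ with $R_u^*>1$ and the smallest $a^{(u)}_{R_u^*}$, and lower its rank by one. This loses at most a $1/t$ fraction of the children's total profit. The resulting shape $\mathbf r'$ therefore has $f(\mathbf r')\ge(1-1/t)f^*$. At each wide node, the product of the children's ranks has been multiplied by at most $1-1/m$.

Let $g_v$ be the score of $\mathbf r'$ on the subtree of $v$. We prove by induction that $Z_v[R_v',g_v]$ exists and has size at most that of $\mathbf r^*$ on this subtree. This is clear at a leaf.

At an internal node, apply the hypothesis to the children one at a time. The algorithm keeps an assignment with the same signature and score as $\mathbf r'$, whose $F$ is at most the corresponding value for $\mathbf r^*$. Let $P$ be its product of child ranks, and let $P_v^*$ be that of $\mathbf r^*$.

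- If $v$ is not wide, then $P=P_v^*$.
- If $v$ is wide, then $P\le e^{1/m}(1-1/m)P_v^*\le P_v^*$.

Since $R_v'\le R_v^*$, the induction step follows. Hence the root has a feasible entry of score $h(\mathbf r')$. By (2), the output has value at least $(1-2/t)f^*\ge(1-\varepsilon)f^*$.

**Bounded degree.** If each node has at most $d$ children, use the exact product of the child ranks as the signature. It takes at most $m^d$ values. Use the scores of Lemma 4.2 with $K=\nu$, trying all guesses and both systems and discarding scores with $|q|>G$. The same induction with $\mathbf r'=\mathbf r^*$ gives a feasible shape of score $q(\mathbf r^*)$ whenever $|q(\mathbf r^*)|\le G$. Lemma 4.2 gives both guarantees. ∎
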